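\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools,fullpage,enumerate,hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Zp{{\mathbb Z_{(p)}}}
\def\hk{hyper-K\"ahler}
\def\setminus{\smallsetminus}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tors}{tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{On the topological Brauer group of hyper-K\"ahler manifolds}
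\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a \hk\ manifold of dimension $2n$ and arbitrary deformation type, with $b_2(X)\geq 5$. We prove that every prime dividing the order of its topological Brauer group is at most $15(n+1)$. The same bound holds for the primes occurring in the discriminant of the Beauville--Bogomolov--Fujiki lattice and in the Fujiki constant. For these two invariants it is optimal up to the factor $15$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rational cohomology of a compact \hk\ manifold $X$ is governed by strong general theorems. Much less is known integrally. The group $H^2(X,\Z)$ carries a primitive integral symmetric bilinear form $q$, the Beauville--Bogomolov--Fujiki form, and if $\dim X=2n$ there is a positive rational number $c_X$, the Fujiki constant, such that
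\begin{equation}\label{eq:fujiki}
\int_X\alpha^{2n}=c_X\,(2n-1)!!\,q(\alpha,\alpha)^n .
\end{equation}
The general theory takes $q$ and $c_X$ as given. One degree higher we meet the first group which could have torsion. The finite group $H^3(X,\Z)_{\tors}$, known as the \textit{topological Brauer group}, is the quotient of $\Br(X)$ by its maximal divisible subgroup:
\[0\to \bigl(H^2(X,\Z)/\NS(X)\bigr)\otimes\Q/\Z\to \Br(X)\to H^3(X,\Z)_{\tors}\to 0.\]

\begin{question}\label{que:main}
Which primes can divide the order of $H^3(X,\Z)_{\tors}$, for $X$ a \hk\ manifold of dimension $2n$?
\end{question}

The group is expected to vanish, see \cite[Rem.\ 2.1]{Huy}. It does so for manifolds of $K3^{[n]}$-type \cite{Mar} and for generalized Kummer fourfolds \cite{KM}. For generalized Kummer varieties, Hartlieb and Verni \cite{HV} show that it vanishes when $n$ is even and is killed by $8$ when $n\neq 5$; see also \cite[Thm.\ A.1]{FHL}. All these proofs use an explicit model of $X$. Without a model, and assuming $b_2(X)\geq5$, the boundedness theorem of \cite{EFGMS} and the recent proof of the SYZ conjecture \cite{EM,OAIa} show that finitely many primes occur in each dimension, but they provide no bound.

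We give a bound which is linear in the dimension and holds for every deformation type, known or not, with $b_2\geq 5$.

\begin{theorem}\label{thm:main}
Let $X$ be a \hk\ manifold of dimension $2n$ with $b_2(X)\geq 5$, and let $p>15(n+1)$ be a prime. Then:
\begin{enumerate}[\upshape (i)]
\item the group $H^3(X,\Z)$ has no $p$-torsion;
\item the discriminant of $(H^2(X,\Z),q)$ is prime to $p$;
\item the Fujiki constant $c_X$ is a $p$-adic unit.
\end{enumerate}
\end{theorem}

A generalized Kummer variety of dimension $2n$ has discriminant $2(n+1)$ and Fujiki constant $n+1$. Taking $n+1$ prime shows that the linear growth in (ii) and (iii) cannot be improved. For the Brauer group, (i) says the following:

\begin{corollary}
For $X$ and $p$ as above, the $p$-primary part of $\Br(X)$ is $(\Q_p/\Z_p)^{b_2(X)-\rho(X)}$. In particular, every Brauer class whose period has no prime factor $\leq 15(n+1)$ lifts to $H^2(X,\Q)$.
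\end{corollary}

To prove the theorem, we deform $X$ to a general Lagrangian fibration $f\colon X\to\P^n$ and consider the preimage $Y$ of a line. The number $b_2(Y)$ is bounded linearly in $n$, and moving the line produces a finite monodromy group $W$ acting on $H^2(Y,\Q)$. Thus $p$ does not divide $|W|$. The main step is to deduce that the monodromy of $f$ itself is absolutely irreducible modulo $p$. The Radon transform carries irreducibility from a representation of $W$ to the monodromy of $f$, but only up to trivial composition factors. We show that such factors would yield a Heisenberg group acting on $X$, and that this forces $p$ to divide $\chi(X,\mathcal O_X)=n+1$. A dimension count on $Y$ then gives all three statements.

Several ingredients have appeared before. Fu, Wang and Zheng \cite{FWZa} bound $b_2(X)$ linearly by applying Zarhin's trick over a general line, and Section \ref{sec:count} is a variant of their estimate. In dimensions four and six they also compare $H^2(X,\Z)$ with integral cohomology over a line \cite{FWZb,FWZc}; Lemma \ref{lem:base} is close to their results. The monodromy over the space of lines is studied in \cite{HD}, and the Radon transform is applied to Lagrangian fibrations in \cite{JS}. What we add is the control of the monodromy modulo $p$ in Section \ref{sec:modp}, together with its consequences.

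Our argument says nothing about small primes, so the following remains unanswered here.

\begin{question}
Does Theorem \ref{thm:main}(i) hold for all primes, and do (ii) and (iii) hold for all $p>n+1$?
\end{question}

\section{Lagrangian fibrations}

The theorem is clear for K3 surfaces, so we assume $n\geq2$ and $b_2(X)\geq 5$ throughout. All three statements are invariant under deformation. We write $T\subseteq H^2(X,\Q)$ for the transcendental part.

\begin{proposition}\label{prop:model}
After a deformation, $X$ is projective of Picard number two, the Hodge structure $T$ has endomorphism algebra $\Q$, and there is a Lagrangian fibration $f\colon X\to \P^n$. The class $h\coloneqq f^*c_1(\mathcal O(1))$ is primitive, and the pullback of every prime divisor of $\P^n$ is a prime divisor.
\end{proposition}

\begin{proof}
This is standard, cf.\ \cite[Lem.\ 2.1]{FWZc}. By Meyer's theorem there is a nonzero isotropic class in $H^2(X,\Z)$. Up to sign, it is nef on a very general deformation on which it has type $(1,1)$, so it defines a Lagrangian fibration \cite{EM,OAIa}. The fibration deforms with the class \cite{Mat16}. We may therefore pass to a very general point of a locus on which this class and an ample class are algebraic. As $\dim T\geq3$, the only Hodge endomorphisms of $T$ are then scalars. The base is $\P^n$ by \cite{OAIb}. By \cite{KOS}, the class $h$ is primitive and $f$ has no multiple fibres in codimension one.

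Let $E$ be a component of the pullback of a prime divisor. It misses a general fibre, so $q(E,h)=0$ by \eqref{eq:fujiki}. Since $\rho(X)=2$, its class is proportional to $h$. A multiple of $E$ is thus the pullback of a divisor, and $E$ is the only component. Its multiplicity is one because there are no multiple fibres in codimension one.
\end{proof}

\subsection{Some notation}
We fix such a fibration. Let $D\subset\P^n$ be the discriminant hypersurface, $U\coloneqq\P^n\setminus D$ and $G\coloneqq\pi_1(U)$. Then $X_U\coloneqq f^{-1}(U)$ is a torsor under an abelian scheme $A\to U$. For a smooth fibre $F$ we set
\[L\coloneqq H_1(F,\Z),\qquad V\coloneqq H^1(F,\Z),\]
and regard both as $G$-modules or as local systems. Subscripts denote extension of scalars. The kernel of $H^2(X,\Z)\to H^2(F,\Z)$ is $h^\perp$, see \cite{Mat16}. By the global invariant cycle theorem,
\begin{equation}\label{eq:inv}
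V^G=0\qquad\text{and}\qquad(\wedge^2V)^G=\Z\theta,
\end{equation}
where $\theta$ is a primitive polarization, viewed as an alternating form on $L$.

Let $\ell\subset\P^n$ be a general line, $S\coloneqq\ell\cap D$, and $j\colon\ell^\circ\coloneqq\ell\setminus S\hookrightarrow\ell$. The map $\pi_1(\ell^\circ)\to G$ is surjective. The variety $Y\coloneqq f^{-1}(\ell)$ is smooth of dimension $n+1$ and has reduced fibres over $\ell$. We put $Y^\circ\coloneqq f^{-1}(\ell^\circ)$. For $s\in S$, let $t_s$ be the local monodromy on $L$ and set
\[r_s\coloneqq\rk(t_s-1),\qquad k_s\coloneqq\#\bigl(L/(t_s-1)L\bigr)_{\tors}.\]

\begin{lemma}\label{lem:local}
The smooth locus of $Y\to\ell$ is a torsor under the N\'eron model of $A|_{\ell^\circ}$, and the fibre over $s\in S$ has $k_s$ irreducible components. Moreover, one of the following holds:
\begin{enumerate}[\upshape (a)]
\item $t_s$ is unipotent and $r_s=1$;
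\item $t_s$ has finite order $e_s\in\{3,4,6\}$, $r_s=2$ and $k_s+1\leq 12/e_s$.
\end{enumerate}
In neither case is $-1$ an eigenvalue of $t_s$.
\end{lemma}

\begin{proof}
Away from a subset of codimension two in $\P^n$, the fibres of $f$ are reduced. By the main theorems of \cite{Kim}, after enlarging this subset, the smooth locus of $f$ is a torsor under the N\'eron model of $A$, whose fibres have abelian part of dimension at least $n-1$. These properties pass to a general line. The component group of the N\'eron fibre at $s$ is the torsion of $L/(t_s-1)L$, and the first homology of its identity component is $L^{t_s}$. If the affine part of this fibre is $\mathbb G_m$, we are in case (a).

If it is $\mathbb G_a$, then $r_s=2$ and $t_s$ is not unipotent. So $t_s$ has exactly two eigenvalues different from $1$, and they have order $2$, $3$, $4$ or $6$. By \cite[Thm.\ 1.4, Prop.\ 2.2]{HO}, a reduced general singular fibre is locally the product of a smooth germ with a smooth curve, a node, a cusp, a tacnode or an ordinary triple point; see also \cite[Table 1]{FWZc}. An eigenvalue different from $1$ must occur in the first cohomology of one of these Milnor fibres, and $-1$ does not occur there. Finally, let $L'$ be the saturation of $(t_s-1)L$. Then $k_s=[L':(t_s-1)L]$ divides $\det(1-t_s\,|\,L')$, which equals $3,2,1$ for $e_s=3,4,6$.
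\end{proof}

\subsection{Classes coming from the base}

\begin{lemma}\label{lem:base}
Let $p$ be a prime larger than all $k_s$. Then $(V_{\F_p})^G=0$ and $H^1(Y,\F_p)=0$, and the restriction $H^2(X,\F_p)\to H^2(Y,\F_p)$ is injective.
\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $\F_p$. Let $D_i$ be the components of $D$ and $d_i$ their degrees. The prime divisor $f^*D_i$ has class $d_ih$, and $h\neq0$ in $H^2(X)$ by Proposition \ref{prop:model}.

Suppose that $\beta\in H^2(U)$ and that $f^*\beta$ extends to $X$. The residue of $\beta$ along $D_i$ then vanishes after pullback to the smooth locus of $f$ over a dense open subset of $D_i$. The fibres of this locus have $k_s<p$ connected components, so this pullback is injective on $H^1$. Thus all residues of $\beta$ vanish, and $\beta$ is a multiple of the hyperplane class.

It follows that $H^2(U)\to H^2(X_U)$ is injective, since a multiple of $h$ vanishes on $X_U$ only if it lies in the span of the $d_ih$. Also $H^1(U)=H^1(X_U)$, because residues identify both groups with $\{(a_i)\mid\sum a_id_i=0\}$. The Leray spectral sequence now gives $(V_{\F_p})^G=0$.

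Take the smooth fibre $F$ inside $Y$. By this vanishing, the restriction to $Y^\circ\setminus F$ of a class in $H^1(Y\setminus F)$ is pulled back from the base. The class on the base has no residues along $S$, as the fibres are reduced. It therefore extends to $\mathbb A^1$ and is zero. Hence $H^1(Y\setminus F)=0$, which implies $H^1(Y)=0$ and $h|_Y=[F]\neq0$.

Finally, let $\alpha\in H^2(X)$ vanish on $Y$. Then $\alpha|_F=0$, and the resulting class in $H^1(U,V_{\F_p})$ is zero, because this group injects into $H^1(\ell^\circ,V_{\F_p})$. So $\alpha|_{X_U}$ comes from $H^2(U)$. By the above, $\alpha$ is a multiple of $h$, and so $\alpha=0$.
\end{proof}

\section{Restriction to a line}

Put $H_\Q\coloneqq H^1(\ell,j_*V_\Q)$. It is a pure Hodge structure of weight two \cite{Zuc}, of dimension $\sum r_s-4n$. The kernel of $H^2(Y,\Q)\to H^2(Y^\circ,\Q)$ is spanned by the fibre components, and has dimension $1+\sum(k_s-1)$. The image is the part of weight two, which is an extension of $\Q\theta$ by $H_\Q$. Therefore
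\begin{equation}\label{eq:b2Y}
b_2(Y)=2-4n+\sum_{s\in S}(r_s+k_s-1).
\end{equation}

\subsection{Counting singular fibres}\label{sec:count}
We use the following consequence of a formula of de Jong and Shokrieh \cite[(1.12)]{dJS}; compare \cite[Sec.\ 8]{GG}. Let $Z$ be a principally polarized abelian variety with semistable reduction over the function field of a smooth projective complex curve, and let $\omega_Z$ be its Hodge line bundle. Let $Q_s$ be the monodromy pairing at a point $s$ of bad reduction, and let $I(Q_s)$ be the mean value of $Q_s(x,x)$ on the Voronoi cell of this lattice. Then
\begin{equation}\label{eq:dJS}
\deg\omega_Z\geq\sum_s I(Q_s).
\end{equation}
Indeed, the difference is a positive multiple of the N\'eron--Tate height of a theta divisor.

\begin{lemma}\label{lem:slope}
Let $A'$ be a semistable abelian variety over such a function field. Suppose that each bad fibre has toric rank one, and let $k'_s$ be the orders of the component groups. Then $\sum k'_s\leq15\deg\omega_{A'}$.
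\end{lemma}

\begin{proof}
By Zarhin's trick, $Z\coloneqq(A'\times A'^\vee)^4$ has a principal polarization, and $\deg\omega_Z=8\deg\omega_{A'}$. The lattice $Q_s$ has rank $8$, and its determinant is the order $k_s'^{\,8}$ of the component group of $Z$. Its Voronoi cell thus has volume $k_s'^{\,4}$. A ball of this volume has squared radius $24^{1/4}k'_s/\pi$. Among sets of given volume, the ball centred at the origin has the least second moment, so
\[I(Q_s)\geq\frac{8}{10}\cdot\frac{24^{1/4}}{\pi}\,k'_s\geq\frac{8}{15}\,k'_s.\]
We conclude by \eqref{eq:dJS}.
\end{proof}

\begin{proposition}\label{prop:count}
We have $\sum_{s\in S}(r_s+k_s-1)\leq15(n+1)$, and hence $b_2(Y)\leq 11n+17$. Moreover, if $t_s$ is unipotent and $L'\subseteq L$ is any $G$-stable sublattice of finite index, then
\[\#\bigl(L'/(t_s-1)L'\bigr)_{\tors}\leq15(n+1).\]
\end{proposition}

\begin{proof}
By adjunction $\omega_{Y/\ell}=f^*\mathcal O(n+1)$, so the Hodge line bundle of the N\'eron model has degree $n+1$. Pass to a finite cover of $\ell$ over which $A$ is semistable, and let $d$ be the degree of the Hodge line bundle there, divided by the degree of the cover. At a point of type (b) in Lemma \ref{lem:local}, good reduction is acquired after a base change of degree $e_s$, and the comparison map of N\'eron models is not \'etale. Thus
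\[d\leq n+1-\sum_{\text{type (b)}}1/e_s .\]
At a point of type (a), base change multiplies $k_s$ by the ramification index. Lemma \ref{lem:slope} therefore gives $\sum_{\text{type (a)}}k_s\leq15d$. Since $r_s+k_s-1$ equals $k_s$ in type (a) and is at most $12/e_s$ in type (b), the first inequality follows. The second follows from \eqref{eq:b2Y}.

The lattice $L'$ defines an abelian scheme isogenous to $A$, which has the same $d$. Applying Lemma \ref{lem:slope} to it gives the last statement.
\end{proof}

\subsection{Moving the line}

\begin{proposition}\label{prop:W}
As $\ell$ varies among general lines, the monodromy group $W$ of $H^2(Y,\Q)$ is finite, and its order has no prime factor larger than $15(n+1)$. The space $H^2(Y,\Q)^W$ is the image of $H^2(X,\Q)$. Moreover, $H_\Q^W\simeq T$, and $H_\Q/H_\Q^W$ is of type $(1,1)$.
\end{proposition}

\begin{proof}
The variety $\{(x,\ell)\mid f(x)\in\ell\}$ is a $\P^{n-1}$-bundle over $X$. Its second cohomology is spanned by that of $X$ and that of the Grassmannian, so the description of the invariants follows from the global invariant cycle theorem.

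By \cite{Mat05} we have $R^if_*\mathcal O_X\simeq\Omega^i_{\P^n}$. These sheaves are locally free and $f$ is flat, so
\[h^2(Y,\mathcal O_Y)=h^0(\ell,\Omega^2_{\P^n}|_\ell)+h^1(\ell,\Omega^1_{\P^n}|_\ell)=1.\]
The symplectic form $\sigma$ is nonzero on $Y$, as $\dim Y>n$. Hence the invariants contain $H^{2,0}(Y)$, as well as an ample class $m$ coming from $X$. By the Hodge index theorem, their orthogonal complement for the form $\int_Y ab\,m^{n-1}$ is negative definite. The group $W$ acts faithfully on this complement and preserves a lattice in it, so $W$ is finite. An element of prime order $p$ requires $p-1\leq b_2(Y)$, and $11n+18\leq15(n+1)$.

Finally, $H_\Q^W$ is the image of $h^\perp_\Q=\Q h\oplus T$, and its complexification contains the class of $\sigma$. As $h$ maps to zero and $T$ is simple, the last assertions follow.
\end{proof}

\section{Monodromy modulo \texorpdfstring{$p$}{p}}\label{sec:modp}

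From now on $p>15(n+1)$ is a prime. By the previous section, $p$ is larger than all $k_s$ and does not divide $|W|$. This section is devoted to the following result.

\begin{proposition}\label{prop:irr}
The $G$-module $V_{\F_p}$ is absolutely irreducible, and $\theta$ is nondegenerate modulo $p$.
\end{proposition}

\subsection{The Radon transform}
Let $B\subseteq\P^n$ be a general plane, so that $\pi_1(B\cap U)\to G$ is surjective. Let $B^\vee$ be the dual plane, and let $\pi$ and $\pi^\vee$ be the projections from the incidence variety to $B$ and $B^\vee$. The Radon transform of a constructible complex $M$ on $B$ is
\[\Rad(M)\coloneqq R\pi^\vee_*\pi^*M[1].\]
We recall Brylinski's theorem, see \cite{Bry} or \cite[Ch.\ IV]{KW}. Its proof uses only base change, duality and Artin vanishing, and holds over any field of coefficients.

\begin{theorem}[Brylinski]\label{thm:bry}
If $M$ is perverse, the perverse cohomology sheaves of $\Rad(M)$ in nonzero degrees are constant. The one in degree zero defines an equivalence between the categories of perverse sheaves on $B$ and on $B^\vee$, both taken modulo constant perverse sheaves. Its inverse is given by the Radon transform of $B^\vee$.
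\end{theorem}

In particular, we obtain a bijection between the nonconstant simple perverse sheaves on the two planes. A skyscraper sheaf on $B^\vee$ corresponds to the constant sheaf on a line of $B$.

Let $M\coloneqq\IC(V_\Q|_{B\cap U})$. The stalk of $\Rad(M)$ at a general line is $H_\Q[2]$. So $\Rad(M)$ is perverse, and it is semisimple by the decomposition theorem.

\begin{lemma}\label{lem:char0}
The $G$-module $V_\C$ is irreducible. Moreover, $\Rad(M)$ is the direct sum of a constant perverse sheaf and of $\IC(\Lambda)$, where $\Lambda$ is an absolutely irreducible local system on a dense open subset of $B^\vee$ whose monodromy group has order dividing $|W|$.
\end{lemma}

\begin{proof}
The local system $V_\C$ is semisimple and has no trivial summand. By \eqref{eq:inv}, $V_{\mathbb R}$ has no nonzero proper subvariation of Hodge structure, since the orthogonal projection to one would give a second invariant alternating form. Hence, if $V_1$ is a simple summand of $V_\C$, every simple summand is isomorphic to $V_1$ or to $\overline V_1$. Let $N_1$ be the simple perverse sheaf on $B^\vee$ corresponding to $\IC(V_1)$. We claim that $N_1$ has full support.

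The support is not a point, as $\IC(V_1)$ is not supported on a line. Suppose that it is a curve $Z$, on which $N_1$ is generically given by a local system $\mathcal L$. For $b\in B$ let $b^\perp\subset B^\vee$ be the corresponding line. By Theorem \ref{thm:bry}, the local system
\[b\longmapsto\bigoplus_{z\in Z\cap b^\perp}\mathcal L_z\]
on a dense open subset of $B$ has $V_1$ as its only nontrivial composition factor.

If $\deg Z\geq2$, a small loop around a general point of the dual curve of $Z$ exchanges two of the summands, and its square acts trivially. So it has eigenvalue $-1$ on $V_1$. This contradicts Lemma \ref{lem:local}.

If $Z=o^\perp$ is a line, then $V_1$ has trivial monodromy along a general line $\ell'\subset B$ through $o$. The same then holds for $V$. Let $Y'$ be a smooth compactification of $f^{-1}(\ell'\cap U)$ mapping to $X$. The form $\sigma|_{Y'}$ vanishes on the fibres, so its class over $\ell'\cap U$ lies in the weight two part of $H^1(\ell'\cap U,V_\C)$. This part is $H^1(\P^1,\C)\otimes V=0$. Thus $\sigma|_{Y'}=0$, which is impossible in dimension $n+1$. The claim follows, and it holds equally for $\overline V_1$.

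The semisimple algebra $E\coloneqq\End_G(V_\Q)$ carries a Hodge structure of weight zero. It acts on $H_\Q$, compatibly with the Hodge structures and with $W$. By the claim, each simple summand of $V_\C$ contributes nontrivially to $(H_\Q/H_\Q^W)\otimes\C$, so $E$ acts faithfully on this quotient. By Proposition \ref{prop:W}, $E$ is therefore of type $(0,0)$. Its idempotents then define subvariations of Hodge structure, so $E$ is a division algebra. It acts on $H_\Q^W\simeq T$ by Hodge endomorphisms, whence $E=\Q$ and $V_\C=V_1$. The second statement follows from the claim, since $\Lambda$ is a summand of the local system with fibres $H_\Q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:irr}: the nontrivial composition factors}

\begin{lemma}\label{lem:onefactor}
Let $k\coloneqq\overline{\F}_p$. Counted with multiplicity, the $G$-module $V_k$ has at most one nontrivial composition factor.
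\end{lemma}

\begin{proof}
If two constructible complexes of $\Zp$-modules become isomorphic over $\Q$, there is a morphism between them whose cone has finite stalks. The derived reduction of such a cone has class zero in the Grothendieck group of constructible complexes over $k$. So the reductions of the two complexes have the same class.

Let $M_0$ and $N_0$ be the intermediate extensions of $V_{\Zp}$ and of a $\Zp$-lattice $\Lambda_0\subset\Lambda$. By Lemma \ref{lem:char0}, we have
\[[\Rad(M_0\otimes^{\mathbf L} k)]=[N_0\otimes^{\mathbf L} k]\]
modulo the class of the constant sheaf. The monodromy group of $\Lambda$ has order prime to $p$. Hence $\Lambda_k\coloneqq\Lambda_0\otimes k$ is irreducible, and taking invariants under local monodromy commutes with reduction. Away from finitely many points of $B^\vee$, intermediate extension is the ordinary direct image. Therefore $[N_0\otimes^{\mathbf L} k]-[\IC(\Lambda_k)]$ is a combination of skyscraper sheaves.

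By Theorem \ref{thm:bry}, the class $[M_0\otimes^{\mathbf L} k]$ is then that of one simple perverse sheaf, plus a combination of the constant sheaf and of sheaves supported on lines. Restricting to a small Zariski open subset of $B$ gives the result.
\end{proof}

\subsection{Lifting the polarization}
To deal with trivial factors, we need a class on $X$ which detects $\theta$ modulo $p$.

\begin{lemma}\label{lem:lift}
We have $H^2(Y,\Zp)^W=H^2(X,\Zp)$, and there is a class $\lambda\in H^2(X,\Z)$ with $\lambda|_F=u\theta$ for an integer $u$ prime to $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:base}, the module $H^2(Y,\Zp)$ is torsion-free and contains $H^2(X,\Zp)$ as a saturated submodule. The first statement thus follows from Proposition \ref{prop:W}. As we can average over $W$, it remains to lift $\theta$ to $H^2(Y,\Zp)$.

The torus bundle $Y^\circ\to\ell^\circ$ has a continuous section $\tau$, which identifies it with $A|_{\ell^\circ}$. On $A$, the pullback of the Poincar\'e bundle by the graph of the polarization has class $2\theta$ on the fibres. Half of its first Chern class gives a lift $\theta_\tau\in H^2(Y^\circ,\Zp)$ of $\theta$. Homotopy classes of sections form a torsor under $H^1(\ell^\circ,L)$. Changing $\tau$ by $c$ changes $\theta_\tau$ by the image $\theta(c)\in H^1(\ell^\circ,V_\Zp)$ of $c$ under the polarization, with a suitable sign convention. The same holds over a small punctured disc $\Delta_s^*$ around $s\in S$.

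As the fibres are reduced, there is an \'etale local section $\tau_s$ at $s$. The class $\theta_{\tau_s}$ extends across the fibre over $s$, because line bundles extend on a smooth variety. Put $c_s\coloneqq\tau_s-\tau\in H^1(\Delta_s^*,L)$. The cokernel of
\[H^1(\ell^\circ,L_\Zp)\to\bigoplus_{s\in S}H^1(\Delta_s^*,L_\Zp)\]
is $H^2_c(\ell^\circ,L_\Zp)=(L_\Zp)_G$, which is zero since $(V_{\F_p})^G=0$. Choose $c$ mapping to $(c_s)$. Then $\theta_\tau+\theta(c)$ agrees with $\theta_{\tau_s}$ over each $\Delta_s^*$, so it extends to $Y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:irr}: the trivial composition factors}
The module $L_{\F_p}$ is dual to $V_{\F_p}$. It has no trivial quotient by Lemma \ref{lem:base}, so by Lemma \ref{lem:onefactor} every proper submodule has only trivial composition factors. This applies to the radical $R\subsetneq L_{\F_p}$ of $\theta$.

If $R=0$, then $L_{\F_p}\simeq V_{\F_p}$ has no trivial submodule either. It is then absolutely irreducible by Lemma \ref{lem:onefactor}, and the proposition holds. We assume $R\neq0$ and derive a contradiction.

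Let $L^\#\subset L_\Q$ be the dual lattice of $L$ with respect to $\theta$, and let $K$ be the $p$-primary part of $L^\#/L$. Its $p$-torsion subgroup is isomorphic to $R$. So $K\neq0$, and all its composition factors are trivial.

\begin{claim}\label{claim:constant}
The group $G$ acts trivially on $K$.
\end{claim}

\begin{proof}
The action factors through a $p$-group, and the monodromy group is generated by the conjugates of the $t_s$. Those of order $3$, $4$ or $6$ thus act trivially. A unipotent $t_s$ has the form
\[t_s(x)=x+\kappa\,\theta(x,v)\,v\]
with $v\in L$ primitive and $\kappa\in\Q$. The sublattice $L'\coloneqq\Z[G]v$ has finite index by Lemma \ref{lem:char0}. The order of the torsion of $L'/(t_s-1)L'$ is the greatest common divisor of the integers
\[\kappa\,\theta(gv,v)=\tr\bigl((t_s-1)g\bigr),\qquad g\in G.\]
By Proposition \ref{prop:count}, one of these traces is prime to $p$.

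If the reduction of $v$ were in $R$, then every $(t_s-1)g$ would map $L_{\F_p}$ into $R$ and be nilpotent on $R$. All the traces would then be divisible by $p$. Hence there is an $x\in L$ with $\theta(x,v)$ prime to $p$, and so $\kappa\in\Zp$. It follows that $(t_s-1)L^\#\subseteq\Z\kappa v\subseteq L_\Zp$, as required.
\end{proof}

By the claim, $K$ is a group of torsion sections of $A\to U$. It acts birationally on $X$ by translation along the fibres. Translations preserve the isomorphism $T_U\simeq f_*\Omega^1_{X_U/U}$ induced by $\sigma$, so they fix $\sigma$ and act trivially on $T$. They also fix $h$, and an isometry of the rank two lattice $\NS(X)$ which fixes an isotropic vector is the identity. Thus $K$ acts trivially on $H^2(X,\Z)$. In particular it fixes an ample class, so it acts by automorphisms.

Let $\lambda$ be as in Lemma \ref{lem:lift}. Choose a smooth Hermitian line bundle $\mathcal M$ on $X$ of class $\lambda$, with a connection whose curvature is $K$-invariant. As $X$ is simply connected, each element of $K$ lifts to an automorphism of $\mathcal M$ preserving the metric and the connection. These lifts form a central extension
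\[1\to U(1)\to\widetilde K\to K\to1.\]
Its commutator pairing can be computed on the torus $F$, where it depends only on the topological type of $\mathcal M|_F$. Indeed, two projective actions of $K$ on $\mathcal M|_F$ differ by a cocycle with values in $C^\infty(F,U(1))/U(1)$. This module is an extension of the trivial torsion-free module $H^1(F,\Z)$ by a real vector space, so the cocycle is a coboundary. The commutator is therefore that of Mumford's theta group,
\[e(a,b)=\exp\bigl(\pm2\pi i\,u\,\theta(a,b)\bigr),\]
and this pairing is nondegenerate on $K$.

For $m\in\Z$, the index of the Dirac operator of a $K$-invariant K\"ahler metric, twisted by $\mathcal M^{\otimes m}$, is a virtual representation of $\widetilde K$ on which $U(1)$ acts with weight $m$. Its dimension is
\[\chi(m)\coloneqq\int_X\exp(m\lambda)\td(X).\]
If $p\nmid m$, then $e^m$ is nondegenerate, so every irreducible representation of weight $m$ has dimension $|K|^{1/2}$. Hence $p$ divides $\chi(m)$. The polynomial $\chi$ is integer-valued and of degree at most $2n<p-1$. So it has coefficients in $\Zp$, and its reduction has more roots than its degree. The reduction is thus zero, and $p$ divides
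\[\chi(0)=\chi(X,\mathcal O_X)=n+1.\]
This contradiction proves Proposition \ref{prop:irr}.\qed

\section{Conclusion}

We first compute the second cohomology of $Y$ modulo $p$. For a ring $O$, put $H_O\coloneqq H^1(\ell,j_*V_O)$. This is the subgroup of $H^1(\ell^\circ,V_O)$ of classes which vanish on all the punctured discs $\Delta_s^*$. We write $H^2(Y,O)_0$ for the kernel of the restriction to $F$.

\begin{lemma}\label{lem:Y}
We have $H^2(Y,\F_p)=H^2(Y,\Zp)\otimes\F_p$. The module $H_\Zp$ is free with reduction $H_{\F_p}$, and the Leray spectral sequence gives a surjection $H^2(Y,\Zp)_0\to H_\Zp$.
\end{lemma}

\begin{proof}
Since $p\nmid k_s$, the cokernels of $t_s-1$ on $L_\Zp$ and $V_\Zp$ are free, and taking $t_s$-invariants commutes with reduction modulo $p$. By Proposition \ref{prop:irr}, $V_{\F_p}$ has neither invariants nor coinvariants under $G$. Hence $H_\Zp$ is free of rank $\sum r_s-4n$, with reduction $H_{\F_p}$.

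Let $O$ be $\F_p$ or $\Zp$, and let $\alpha\in H^2(Y,O)_0$. We claim that its class in $H^1(\ell^\circ,V_O)$ lies in $H_O$. The group $H^1(\Delta_s^*,V_O)$ is dual to $L^{t_s}\otimes O$. The pairing of $\alpha$ with $\gamma\in L^{t_s}$ is its value on a two-torus obtained by transporting the loop $\gamma$ around $s$. By Lemma \ref{lem:local}, $\gamma$ is represented by a loop in the smooth locus of the fibre over $s$. Moving this loop over a small disc gives a solid torus in $Y$ whose boundary is such a two-torus. This proves the claim.

Now $H^2(Y,\F_p)$ has a filtration with three graded pieces. The first is spanned by the fibre components and has dimension at most $1+\sum(k_s-1)$. The second embeds into $H_{\F_p}$. The third embeds into $(\wedge^2V_{\F_p})^G$, which has dimension one by Proposition \ref{prop:irr} and Schur's lemma. Comparing with \eqref{eq:b2Y}, we find $\dim H^2(Y,\F_p)\leq b_2(Y)$.

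Equality must hold. This gives the first statement, and shows that $H^2(Y,\F_p)_0\to H_{\F_p}$ is onto. By Lemma \ref{lem:lift}, the reduction of $H^2(Y,\Zp)_0$ is $H^2(Y,\F_p)_0$. The last statement follows by Nakayama's lemma.
\end{proof}

We can now prove the main result, which we state again.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $X$ be a \hk\ manifold of dimension $2n$ with $b_2(X)\geq5$, and let $p>15(n+1)$ be a prime. Then $H^3(X,\Z)$ has no $p$-torsion, the discriminant of $q$ is prime to $p$, and $c_X$ is a $p$-adic unit.
\end{theorem*}

\begin{proof}
By Lemma \ref{lem:base}, the group $H^2(X,\F_p)$ embeds into the monodromy invariants of $H^2(Y,\F_p)$. By Lemma \ref{lem:Y}, the monodromy acts on $H^2(Y,\F_p)$ through $W$. As $p\nmid|W|$, the invariants are the reduction of $H^2(Y,\Zp)^W=H^2(X,\Zp)$. Thus $\dim H^2(X,\F_p)\leq b_2(X)$, and $H^3(X,\Z)$ has no $p$-torsion by the universal coefficient theorem.

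For the remaining statements we work over $\Zp$. Let $\lambda$ be as in Lemma \ref{lem:lift}, so that $H^2(X,\Zp)=\Zp\lambda\oplus h^\perp$. Set $\delta\coloneqq q(\lambda,h)$ and $q'\coloneqq q/\delta$. By \eqref{eq:fujiki} and Proposition \ref{prop:irr},
\[\mu\coloneqq c_X\delta^n=\frac1{n!}\int_F\lambda^n\]
is a unit. For $a,b\in h^\perp$, polarizing \eqref{eq:fujiki} and using $[Y]=h^{n-1}$ gives
\begin{equation}\label{eq:three}
\begin{gathered}
\int_Yab\,\lambda^{n-1}=(n-1)!\,\mu\,q'(a,b),\qquad
\int_Ya\,\lambda^{n}=n!\,\mu\,q'(a,\lambda),\\
\int_Y\lambda^{n+1}=\frac{(n+1)!}{2}\,\mu\,q'(\lambda,\lambda).
\end{gathered}
\end{equation}
Hence $q'$ takes values in $\Zp$.

The pairing $(x,y)\mapsto\int_Fxy\,\lambda^{n-1}$ on $V_\Zp$ is perfect, because $\theta$ is nondegenerate modulo $p$ and $p>n$. By Poincar\'e duality on $\ell$ with coefficients in $j_*V_{\F_p}$, it induces a perfect $W$-invariant pairing on $H_\Zp$. As $p\nmid|W|$, the submodule $H_\Zp^W$ is an orthogonal direct summand, so the pairing is perfect on it too. Taking invariants in Lemma \ref{lem:Y} gives a surjection $h^\perp/h\to H_\Zp^W$. It is an isomorphism, since both sides are free of rank $b_2(X)-2$.

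Under this isomorphism the pairing becomes $\int_Yab\,\lambda^{n-1}$, up to sign. It suffices to check this for $a,b\in T$. The Hodge structure $T$ is simple and $\sigma$ vanishes on a resolution of every fibre, so $T$ restricts to zero on these resolutions. By strictness of the weight filtration, it restricts to zero on the fibres themselves. Thus $T$ lies in the first step of the Leray filtration of $Y\to\ell$, and the assertion follows from the multiplicativity of the Leray spectral sequence.

By \eqref{eq:three}, the form $q'$ is therefore perfect on $h^\perp/h$. Since $q'(\lambda,h)=1$, it is perfect on $H^2(X,\Zp)$. The form $q=\delta q'$ is primitive, so $\delta$ is a unit. Hence $q$ is perfect over $\Zp$, and $c_X=\mu\delta^{-n}$ is a unit.
\end{proof}

We end with a consequence for arbitrary Lagrangian fibrations.

\begin{corollary}
Let $X$ be a \hk\ manifold of dimension $2n$ with $b_2(X)\geq5$, and let $X\to\P^n$ be a Lagrangian fibration whose primitive polarization has type $(d_1,\dots,d_n)$. Then every prime factor of $d_1\cdots d_n$ is at most $15(n+1)$.
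\end{corollary}

\begin{proof}
Let $p>15(n+1)$. The pullback $h$ of the hyperplane class is primitive by \cite{KOS}, so by the theorem there is a class $\lambda\in H^2(X,\Z)$ with $q(\lambda,h)$ prime to $p$. The integer $\frac1{n!}\int_F\lambda^n=c_X\,q(\lambda,h)^n$ is then prime to $p$, and it is a multiple of $d_1\cdots d_n$.
\end{proof}

\end{document}
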